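\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\DeclareMathOperator{\dr}{dr}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\omg}{\omega_1}
\newcommand{\sees}{\rightsquigarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}
\newtheorem{tclaim}{Claim}[prop]
\newtheorem*{thmA}{Theorem \ref{structure}}
\newtheorem*{thmB}{Theorem \ref{transfer}}
\newtheorem*{thmC}{Theorem \ref{classification}}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\title{Balanced independent sets and uncountable partition ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

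\begin{document}

\begin{abstract}
We study triangle-free graphs whose vertices are divided into countably many classes of size $\aleph_1$. Assume $\mf p>\aleph_1$, which follows from Martin's Axiom $\mathrm{MA}_{\aleph_1}$. We show that for all nonzero countable ordinals $\gamma$ and $\delta$, the relation $\omg\gamma\to(\omg\delta,3)^2$ holds exactly when every digraph on $\gamma$ has a transitive triangle or an independent set of order type $\delta$. Consequently, $\omg\gamma$ is a partition ordinal if and only if $\gamma$ is one. J. Baumgartner obtained the cases $\gamma=\omega$ and $\gamma=\omega^2$ from Martin's Axiom in 1989. The new partition ordinals begin with $\omg\omega^\omega$ and are cofinal in $\omg^2$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that the vertices of a triangle-free graph are divided into a well-ordered row of classes, each of size $\aleph_1$. We would like to find a single independent set which is uncountable in many classes, where `many' is measured by order type. How long does the row have to be?

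For finitely many classes, the answer is given by a Ramsey number of digraphs. C.~Laflamme, A.~Aranda Lopez, D.~T.~Soukup and R.~Woodrow \cite{LASW} shrink the classes until any two of them either span no edge or form a \emph{rich pair}, and then direct each rich pair away from its \emph{essential} side. A transitive set in the resulting digraph produces a clique in the graph. Conversely, replacing the arcs of a digraph by half graphs shows that the reduction loses nothing. The connection between ordinal partition relations and finite digraphs goes back to P.~Erd\H os and R.~Rado \cite{ER} and J.~Baumgartner \cite{B74}.

With infinitely many classes, we arrive at the old problem of determining the \emph{partition ordinals}, that is, the ordinals $\alpha$ with $\alpha\to(\alpha,3)^2$. Among the countable examples are $\omega$, $\omega^2$ (E.~Specker \cite{Sp}), $\omega^\omega$ (C.~C.~Chang \cite{Ch}), and $\omega^{\omega^\beta}$ whenever $\beta<\omg$ is the sum of one or two indecomposable ordinals (R.~Schipperus \cite{Sch}). The ordinal $\omg$ is an example too \cite{DM}, but beyond it the axioms matter. Erd\H os and A.~Hajnal \cite{EH} proved that $\omg\omega$ is not a partition ordinal under the Continuum Hypothesis, and J.~Larson \cite{L} weakened the assumption to $\mf d=\aleph_1$. In the other direction, Baumgartner \cite{B89} proved that $\mathrm{MA}_{\aleph_1}$ makes $\omg\omega$ and $\omg\omega^2$ partition ordinals. See \cite{CGW,G} for more recent work. Baumgartner's theorem leaves open whether the same is true of $\omg\omega^\omega$ and, in general, of $\omg\gamma$ for every countable partition ordinal $\gamma$. To the best of our knowledge, no ordinal of size $\aleph_1$ above $\omg\omega^2$ had been shown to be consistently a partition ordinal.

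We answer this question by carrying the reduction of \cite{LASW} over to countably many classes. After some preparation in Section \ref{treesec}, the following is proved in Section \ref{digraphsec}.

\begin{thmA}
Assume $\mf p>\aleph_1$. Let $G$ be a triangle-free graph, let $0<\gamma<\omg$, and let $V_i$ for $i<\gamma$ be pairwise disjoint sets of vertices of size $\aleph_1$. Then there are a set $I\subseteq\gamma$ of order type $\gamma$ and a digraph $D$ on $I$ without transitive triangles such that, whenever $J\subseteq I$ is independent in $D$, some independent set of $G$ has uncountable intersection with $V_j$ for every $j\in J$.
\end{thmA}

In Section \ref{ordinalsec}, we turn this into an exact transfer principle. Here $L_3$ stands for the transitive triangle.

\begin{thmB}
Assume $\mf p>\aleph_1$. For all nonzero countable ordinals $\gamma$ and $\delta$,
$$\omg\gamma\to(\omg\delta,3)^2\quad\text{if and only if}\quad\gamma\to(\delta,L_3)^2.$$
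\end{thmB}

The uncountable partition ordinals below $\omg^2$ can then be read off from the countable ones.

\begin{thmC}
Assume $\mf p>\aleph_1$. An ordinal $\alpha$ with $\omg\le\alpha<\omg^2$ is a partition ordinal if and only if $\alpha=\omg\gamma$ for a countable partition ordinal $\gamma$.
\end{thmC}

In particular, the relation $\omg\omega^\omega\to(\omg\omega^\omega,3)^2$ is independent of ZFC. The restriction to countable $\gamma$ cannot be dropped: M.~Golshani \cite{G} has constructed a model of $\mf p>\aleph_1$ in which $\omg^2$ is not a partition ordinal.

The difficulty in Theorem \ref{structure} is that a class cannot be shrunk infinitely often. We therefore arrange the classes on a well-founded tree and define essential sides for pairs consisting of one class and a whole tree of classes. Each class is then shrunk only finitely often. The price is that a transitive triangle in the digraph no longer yields a triangle in the graph directly. Instead, Proposition \ref{key} shows that such triangles can be removed without reducing the order type. Our proof does not use Baumgartner's theorem, and it is specific to triangles. Larger cliques are among the questions left open in Section \ref{probsec}.

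\subsection{Notations}
Products and powers of ordinals are ordinal operations, so $\omg\gamma$ consists of $\gamma$ consecutive copies of $\omg$. We write $\beta\to(\alpha,n)^2$ if every graph on $\beta$ has an independent set of order type $\alpha$ or a clique of size $n$.

Digraphs have no loops, but may have opposite arcs. A set is independent in a digraph if it spans no arc. A \emph{transitive triangle} consists of three vertices $a,b,c$ such that $ab$, $ac$ and $bc$ are arcs. We write $\gamma\to(\delta,L_3)^2$ if every digraph on $\gamma$ has an independent set of order type $\delta$ or a transitive triangle.

The neighbourhood of a vertex $v$ is $N(v)$. For a finite set $P$ of vertices, $N[P]$ is the set of vertices adjacent to all members of $P$. Two sets are \emph{anticomplete} if no edge joins them.

The assumption $\mf p>\aleph_1$ says the following: if a family of at most $\aleph_1$ subsets of a countably infinite set has all its finite intersections infinite, then some infinite set is contained, modulo a finite set, in each member of the family. It follows from $\mathrm{MA}_{\aleph_1}$, and we use two of its standard consequences \cite{Bl}.
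\begin{itemize}
\item $\mf b>\aleph_1$: any $\aleph_1$ functions from $\omega$ to $\omega$ are eventually dominated by a single function.
\item $\mf s>\aleph_1$: given $\aleph_1$ subsets of $\omega$, there is an infinite $A\subseteq\omega$ such that for each of them, $A$ is almost contained in it or almost disjoint from it.
\end{itemize}

\section{Trees of uncountable sets}\label{treesec}

Throughout this section and the next, we assume $\mf p>\aleph_1$. The indices of our classes will be the leaves of trees of the following kind.

\begin{dfn}
A \emph{tree} is a countable rooted tree without infinite branches in which every node is a leaf or has infinitely many children. The set of leaves of $T$ is $L(T)$, and $T_t$ is the tree formed by a node $t$ and its descendants.

A \emph{subtree} of $T$ is a set $S$ of nodes which contains the root, is closed under taking parents, and contains infinitely many children of each $t\in S\setminus L(T)$. A set $X$ is \emph{small} in $T$ if there is no subtree $S$ with $L(S)\subseteq X$.
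\end{dfn}

The next lemma is in the spirit of the use of Martin's Axiom by Baumgartner and Hajnal \cite{BH}. We include the proof.

\begin{lemma}\label{small}
Let $T$ be a tree.
\begin{enumerate}
\item A finite union of small sets is small, $L(T)$ is not small, and a set which is small in $T$ is small in every subtree.
\item If $\mc X$ is a family of at most $\aleph_1$ sets, then there is a subtree $S$ such that for each $X\in\mc X$, either $X$ or $L(S)\setminus X$ is small in $S$.
\item If $X_\xi$ is small in $T$ for each $\xi<\omg$, then there is a subtree $S$ such that $L(S)\cap X_\xi=\emptyset$ for uncountably many $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the rank of $T$. The case of a single node is trivial, so let $c_0,c_1,\dots$ be the children of the root. Note that $X$ is small in $T$ if and only if it is small in $T_{c_m}$ for all but finitely many $m$. This gives the first assertion of (1), and the other two are immediate from the definition.

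For (2), take a subtree $S_m$ of each $T_{c_m}$ by the inductive hypothesis. As $\mf s>\aleph_1$, there is an infinite $A\subseteq\omega$ which, for each $X\in\mc X$, is almost contained in or almost disjoint from $\{m:X\text{ is small in }S_m\}$. The root together with the trees $S_m$ for $m\in A$ is as required.

For (3), we prove the following by induction. If $|\mc X|\le\aleph_1$, then there are small sets $Y_0\subseteq Y_1\subseteq\dots\subseteq L(T)$ such that for every small $X\in\mc X$, the set $X\cap L(T)$ lies in some $Y_n$. For a single node, take $Y_n=\emptyset$. Otherwise, let $\langle Y^m_n:n<\omega\rangle$ be such a sequence for $T_{c_m}$. If $X\in\mc X$ is small in $T$, there is a function $f_X$ with $X\cap L(T_{c_m})\subseteq Y^m_{f_X(m)}$ for all but finitely many $m$. Let $f$ eventually dominate every $f_X$, and put
$$Y_n=\bigcup_{m<n}L(T_{c_m})\cup\bigcup_{m<\omega}Y^m_{f(m)}.$$
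These sets are as claimed. Now one $Y_n$ contains $X_\xi\cap L(T)$ for uncountably many $\xi$. By (1), its complement in $L(T)$ is not small, so it contains the leaves of a subtree.
\end{proof}

Fix a graph $G$ on $\omg$. A \emph{block} is an uncountable set of vertices. A vertex $v$ \emph{sees} a block $B$ if $N(v)\cap B$ is uncountable.

\begin{dfn}
A \emph{forest} is a union of finitely many disjoint trees, called its components, none of which is a single node. A \emph{system} on a tree or forest $T$ is a family $\mc S=\langle B_j:j\in L(T)\rangle$ of pairwise disjoint blocks. A \emph{refinement} of $\mc S$ is obtained by passing to a subtree of each component and replacing each remaining block by a block contained in it. We regard a single block as a system on a one-node tree.

The \emph{digraph of} $\mc S$ has vertex set $L(T)$, and $ij$ is an arc if $i\ne j$ and some vertex of $B_i$ sees $B_j$.
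\end{dfn}

Passing to a refinement never creates new arcs.

\begin{dfn}
Let $\mc A$ and $\mc B$ be systems on trees, with all blocks disjoint. We write $\mc A\sees\mc B$ if a vertex in some block of $\mc A$ sees some block of $\mc B$. We say that $\mc A$ is \emph{essential over} $\mc B$, and write $\mc A\Rightarrow\mc B$, if $\mc A'\sees\mc B'$ for all refinements $\mc A'$ of $\mc A$ and $\mc B'$ of $\mc B$.
\end{dfn}

For two single blocks, $A\Rightarrow B$ says that $A,B$ is a rich pair with strongly essential side $A$ in the sense of \cite{LASW}. The relation $\Rightarrow$ is inherited by refinements. We need it only when at least one side is a single block.

\begin{lemma}\label{essential}
Let $\mc S=\langle B_j:j\in L(T)\rangle$ be a system on a tree, and let $Z$ be a block disjoint from all the $B_j$.
\begin{enumerate}
\item If $Z\Rightarrow\mc S$, then for all but countably many $z\in Z$, the set $\{j:z\text{ sees }B_j\}$ is not small.
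\item If $\mc S\Rightarrow Z$, then for all leaves $j$ outside a small set, all but countably many vertices of $B_j$ see $Z$.
\item If $\mc S\Rightarrow Z$, then there are an ordinal $\xi<\omg$, a block $Z'\subseteq Z$ and a subtree $T'$ such that $N(z)\cap B_j\cap\xi$ is infinite for all $z\in Z'$ and $j\in L(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, Lemma \ref{small}(3) gives a subtree and uncountably many $z\in Z$ which see no block on that subtree. If (2) fails, there is a subtree on which every block has uncountably many vertices that do not see $Z$, and these vertices form a refinement of $\mc S$. Either outcome contradicts the hypothesis.

For (3), let
$$X(z,\xi)=\{j\in L(T):N(z)\cap B_j\cap\xi\text{ is infinite}\}$$
for $z\in Z$ and $\xi<\omg$. After passing to a subtree by Lemma \ref{small}(2), we may assume that each of these sets is small or has small complement. If for some $\xi$ the complement is small for uncountably many $z$, we finish by applying Lemma \ref{small}(3) to these complements.

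Otherwise, we can choose distinct $z_\xi\in Z$ for $\xi<\omg$ so that each $X(z_\xi,\xi)$ is small. By Lemma \ref{small}(3), there are a subtree $S$ and an uncountable $K\subseteq\omg$ such that $N(z_\xi)\cap B_j\cap\xi$ is finite for all $\xi\in K$ and $j\in L(S)$. Split each $B_j$ into blocks $B_{j,n}$ for $n<\omega$. For $\xi\in K$, choose $f_\xi:L(S)\to\omega$ so that $N(z_\xi)\cap\xi$ misses $B_{j,n}$ whenever $n\ge f_\xi(j)$.

Since $\mf b>\aleph_1$, one function dominates each $f_\xi$ at all but finitely many leaves. It has only countably many finite modifications. Hence there are $f:L(S)\to\omega$ and an uncountable $K'\subseteq K$ with $f_\xi\le f$ everywhere for all $\xi\in K'$. If $y\in B_{j,f(j)}$ is adjacent to $z_\xi$ and $\xi\in K'$, then $\xi\le y$. So no vertex of the refinement $\langle B_{j,f(j)}:j\in L(S)\rangle$ sees $\{z_\xi:\xi\in K'\}$. This contradicts $\mc S\Rightarrow Z$.
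\end{proof}

Next, we describe how to treat all the blocks of a system one after another. A \emph{listing} of a forest is an enumeration of its nodes in order type $\omega$ which starts with the roots and puts every other node after its parent.

Fix a listing and a leaf $i$. For each non-leaf $t$ listed before $i$, consider the tree formed by $t$, the children of $t$ listed after $i$, and all descendants of these children. These finitely many trees are disjoint. We call the forest they form the \emph{remainder after} $i$. Its leaves are exactly the leaves listed after $i$: such a leaf belongs to the component rooted at its last ancestor listed before $i$. If $\mc S$ is a system on the original forest, $\mc S^i$ denotes its restriction to the remainder after $i$.

Below, a \emph{pair} $(Z,\mc S)$ consists of a system $\mc S$ on a forest and a block $Z$ disjoint from the blocks of $\mc S$. Pairs are refined coordinatewise.

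\begin{lemma}\label{fusion}
Let $\Phi$ be a property of pairs which is inherited by refinements, and suppose that every pair has a refinement satisfying $\Phi$. Then every system on a forest has a refinement $\mc S=\langle B_j\rangle$, with a listing of its forest, such that $(B_i,\mc S^i)$ satisfies $\Phi$ for every leaf $i$.
\end{lemma}

\begin{proof}
We build the listing one node at a time, starting with the roots, and refine the system as we go. At each step, we list a new child of a listed non-leaf. By routine bookkeeping, we arrange that every listed non-leaf eventually gets infinitely many listed children.

Suppose that the node just listed is a leaf $i$. Each listed non-leaf, together with its unlisted children and their descendants, forms a tree. Refine the pair consisting of $B_i$ and the current system on these trees so that it satisfies $\Phi$. This deletes no listed node and does not change the block of any earlier leaf.

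In the end, keep only the listed nodes, and give each leaf the block it had just after it was listed. The result is a refinement of the original system. For every leaf $i$, the final pair $(B_i,\mc S^i)$ refines the pair obtained when $i$ was listed, so it satisfies $\Phi$.
\end{proof}

Call a pair $(Z,\mc S)$ \emph{settled} if for every component $\mc A$ of $\mc S$,
$$Z\sees\mc A\ \text{ implies }\ Z\Rightarrow\mc A,\qquad\text{and}\qquad\mc A\sees Z\ \text{ implies }\ \mc A\Rightarrow Z.$$

\begin{obs}\label{settled}
Every pair has a settled refinement, and every refinement of a settled pair is settled.
\end{obs}

\begin{proof}
There are finitely many implications to arrange. If the conclusion of one of them fails, some refinement makes its premise false. Both the truth of a conclusion and the falsity of a premise survive further refinement.
\end{proof}

\section{From triangle-free graphs to digraphs}\label{digraphsec}

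This section is devoted to the proof of our main result.

\begin{theorem}\label{structure}
Assume $\mf p>\aleph_1$. Let $G$ be a triangle-free graph, let $0<\gamma<\omg$, and let $V_i$ for $i<\gamma$ be pairwise disjoint sets of vertices of size $\aleph_1$. Then there are a set $I\subseteq\gamma$ of order type $\gamma$ and a digraph $D$ on $I$ without transitive triangles such that, whenever $J\subseteq I$ is independent in $D$, some independent set of $G$ has uncountable intersection with $V_j$ for every $j\in J$.
\end{theorem}

We may assume that the union of the $V_i$ is the whole vertex set, and we identify this set with $\omg$. So for the rest of the section, $G$ is a triangle-free graph on $\omg$. Most of the work is in the following proposition.

\begin{prop}\label{key}
Let $(Z,\mc S)$ be a pair, and let $\mc A$ and $\mc B$ be components of $\mc S$, possibly equal. Suppose that $\mc A\Rightarrow Z$, and that $\mc B\Rightarrow Z$ or $Z\Rightarrow\mc B$. Then $\mc S$ has a refinement with no arc from a leaf of $\mc A$ to a leaf of $\mc B$.
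\end{prop}

\begin{proof}
The hypotheses are inherited by refinements. So by Lemma \ref{fusion} and Observation \ref{settled}, we may assume that $\mc S=\langle B_j\rangle$ comes with a listing in which $(B_i,\mc S^i)$ is settled for every leaf $i$. Let $T$ and $U$ be the trees of $\mc A$ and $\mc B$.

Call $(Q,R)$ a \emph{link} if the following hold:
\begin{itemize}
\item $Q\subseteq T$ and $R\subseteq U$;
\item one of $Q,R$ consists of a single leaf $i$, and the other is a component of the remainder after $i$;
\item the restriction of $\mc S$ to $Q$ is essential over its restriction to $R$.
\end{itemize}
There are only countably many links. If $(Q,R)$ is a link, say that a finite set $P$ of vertices \emph{reaches} $R$ if
$$\{k\in L(R):N[P]\cap B_k\text{ is uncountable}\}$$
is not small in $R$. The empty set reaches $R$.

\begin{tclaim}\label{extend}
Suppose that $(Q,R)$ is a link and $P$ reaches $R$. Then there are an ordinal $\alpha(Q,R,P)<\omg$ and a set $X(Q,R,P)$, small in $Q$, such that $P\cup\{y\}$ reaches $R$ whenever $j\in L(Q)\setminus X(Q,R,P)$, $y\in B_j$ and $y\ge\alpha(Q,R,P)$.
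\end{tclaim}

\begin{proof}
If $R$ is a single leaf $k$, apply Lemma \ref{essential}(2) to the system on $Q$ and the block $N[P]\cap B_k$. The exceptional vertices in the leaves outside the small set form a countable set, and we choose $\alpha(Q,R,P)$ above it.

Now suppose that $Q$ is a single leaf $j$. Take a subtree of $R$ on which all the sets $N[P]\cap B_k$ are blocks, and apply Lemma \ref{essential}(1) to $B_j$ and the system of these blocks. In this case $X(Q,R,P)$ is empty.
\end{proof}

Let $C$ be the set of limit ordinals $\lambda<\omg$ such that $\alpha(Q,R,P)<\lambda$ for every link $(Q,R)$ and every finite $P\subseteq\lambda$ which reaches $R$. Then $C$ is closed and unbounded. By a recursion of length $\omg$, choose blocks $B'_j\subseteq B_j$ for $j\in L(T)$ so that a point of $C$ lies between any two elements of
$$W=\bigcup\{B'_j:j\in L(T)\}.$$
Every countable limit point of $W$ then belongs to $C$.

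The system $\langle B'_j:j\in L(T)\rangle$ refines $\mc A$, so it is essential over $Z$. By Lemma \ref{essential}(3), there are $\xi<\omg$, a block $Z'\subseteq Z$ and a subtree $T'$ of $T$ such that
\begin{equation}\label{window}
N(z)\cap B'_j\cap\xi\text{ is infinite for all }z\in Z'\text{ and }j\in L(T').
\end{equation}

\begin{tclaim}\label{dominate}
Let $(Q,R)$ be a link such that the root of $Q$ is in $T'$, and let $F\subseteq Z'$ be finite. Then there is a finite $P\subseteq\xi$ which reaches $R$ and contains a neighbour of every member of $F$.
\end{tclaim}

\begin{proof}
Note that $Q'=Q\cap T'$ is a subtree of $Q$. For $z\in Z'$ and $\lambda\le\xi$, put
$$Y(z,\lambda)=\{j\in L(Q'):N(z)\cap B'_j\cap\lambda\text{ is infinite}\}.$$
By \eqref{window}, $Y(z,\xi)=L(Q')$. Let $\lambda(z)\le\xi$ be least such that $Y(z,\lambda(z))$ is not small in $Q'$. Clearly $\lambda(z)>0$.

If $\alpha<\lambda(z)$, then $Y(z,\lambda(z))\setminus Y(z,\alpha)$ is not small in $Q'$. For each leaf $j$ in this set, $z$ has infinitely many neighbours in $B'_j\cap[\alpha,\lambda(z))$. It follows that $\lambda(z)$ is a limit point of $W$, and so $\lambda(z)\in C$.

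Enumerate $F$ as $z_1,\dots,z_n$ with $\lambda(z_1)\le\dots\le\lambda(z_n)$. We choose neighbours $y_m<\lambda(z_m)$ of $z_m$ so that $\{y_1,\dots,y_m\}$ reaches $R$. Suppose that $P=\{y_1,\dots,y_{m-1}\}$ has been chosen. Since $P\subseteq\lambda(z_m)\in C$, the ordinal $\alpha=\alpha(Q,R,P)$ is less than $\lambda(z_m)$. The set $X(Q,R,P)$ is small in $Q'$, so there is a leaf
$$j\in Y(z_m,\lambda(z_m))\setminus\bigl(Y(z_m,\alpha)\cup X(Q,R,P)\bigr).$$
Let $y_m$ be a neighbour of $z_m$ in $B'_j\cap[\alpha,\lambda(z_m))$. By Claim \ref{extend}, $P\cup\{y_m\}$ reaches $R$. After $n$ steps we have the required set.
\end{proof}

Call a node $t$ of $U$ \emph{covered} if there is a countable family of refinements of $\langle B_k:k\in L(U_t)\rangle$ such that every finite subset of $Z'$ is anticomplete to all the blocks of some member of the family.

\begin{tclaim}\label{linkcovered}
If $(Q,R)$ is a link and the root of $Q$ is in $T'$, then the root of $R$ is covered.
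\end{tclaim}

\begin{proof}
Let $t$ be the root of $R$, so that $R$ is a subtree of $U_t$. For each finite $P\subseteq\xi$ which reaches $R$, choose a subtree of $R$ on which all the sets $N[P]\cap B_k$ are blocks. This gives countably many refinements of the system on $U_t$. Given a finite $F\subseteq Z'$, take $P$ as in Claim \ref{dominate}. Each $z\in F$ has a neighbour $y\in P$, and an edge from $z$ to $N[P]$ would form a triangle with $y$. Hence $F$ is anticomplete to $N[P]$.
\end{proof}

\begin{tclaim}\label{glue}
If infinitely many children of a node $t$ of $U$ are covered, then so is $t$.
\end{tclaim}

\begin{proof}
Let $c_0,c_1,\dots$ be distinct covered children, with witnessing families $\mc C_0,\mc C_1,\dots$. The set $E=\{(n,\mc R):n<\omega,\ \mc R\in\mc C_n\}$ is countable. Consider its subsets
\begin{align*}
E_z&=\{(n,\mc R)\in E:z\text{ has no neighbour in any block of }\mc R\}&&(z\in Z'),\\
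E^m&=\{(n,\mc R)\in E:n\ge m\}&&(m<\omega).
\end{align*}
Any finitely many of them have infinite intersection. As $\mf p>\aleph_1$, there is an infinite $E'\subseteq E$ almost contained in all of them. Each $n$ occurs in only finitely many elements of $E'$, and by thinning $E'$ we may assume that it occurs at most once.

For every $m$, the systems $\mc R$ with $(n,\mc R)\in E'\cap E^m$ together form a refinement of the system on $U_t$. Any finite subset of $Z'$ is anticomplete to all the blocks of this refinement once $m$ is large enough.
\end{proof}

The root of $U$ is not covered. Otherwise, uncountably many vertices of $Z'$ would be anticomplete to all the blocks of a single refinement of $\mc B$, which contradicts each of $\mc B\Rightarrow Z$ and $Z\Rightarrow\mc B$.

Let $U'$ consist of the nodes of $U$ which are not covered and have no covered ancestor. By Claim \ref{glue}, each non-leaf in $U'$ has all but finitely many of its children in $U'$. So $U'$ is a subtree of $U$, and if $T=U$ then $T'\cap U'$ is a subtree as well. It therefore suffices to show that there is no arc $jk$ with $j\in L(T')$ and $k\in L(U')$.

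Suppose that $jk$ is such an arc. If $j$ is listed after $k$, let $R=\{k\}$ and let $Q$ be the component containing $j$ of the remainder after $k$. If $k$ is listed after $j$, let $Q=\{j\}$ and let $R$ be the component containing $k$ of the remainder after $j$. Since $(B_k,\mc S^k)$ and $(B_j,\mc S^j)$ are settled, $(Q,R)$ is a link in both cases. The root of $Q$ is $j$ or an ancestor of $j$, so it lies in $T'$. Likewise, the root of $R$ lies in $U'$. But the root of $R$ is covered by Claim \ref{linkcovered}, a contradiction.
\end{proof}

The \emph{digraph of a pair} $(Z,\mc S)$ is defined like the digraph of $\mc S$, with one additional vertex $*$ whose block is $Z$.

\begin{lemma}\label{onevertex}
Every pair $(Z,\mc S)$ has a refinement whose digraph has no transitive triangle containing $*$.
\end{lemma}

\begin{proof}
By Observation \ref{settled}, we may assume that the pair is settled. Call a component $\mc A$ of $\mc S$ \emph{incoming} if $\mc A\Rightarrow Z$ and \emph{outgoing} if $Z\Rightarrow\mc A$. It may be both or neither. In every refinement, the arcs into $*$ start in incoming components and the arcs out of $*$ end in outgoing components.

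By Lemma \ref{essential}(1), there is a vertex $z\in Z$ such that each outgoing component has a subtree on which $z$ sees every block. Pass to these subtrees and intersect their blocks with $N(z)$. As $N(z)$ is independent, there is now no arc between two leaves which both lie in outgoing components.

Next, apply Proposition \ref{key} finitely many times, once for each choice of an incoming component $\mc A$ and an incoming or outgoing component $\mc B$. After this, no arc leads from a leaf of an incoming component to a leaf of an incoming or outgoing component.

Suppose that $ab$, $ac$ and $bc$ are arcs. If $a=*$, then $b$ and $c$ lie in outgoing components, and the arc $bc$ is impossible. If $b=*$, then $a$ lies in an incoming component and $c$ in an outgoing one, and $ac$ is impossible. If $c=*$, then $a$ and $b$ lie in incoming components, and $ab$ is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
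First, for every countable $\beta$ there is a tree with leaf set $\omega^\beta$ such that the leaves of any subtree have order type $\omega^\beta$. For $\beta=0$, take a single node. For $\beta>0$, write $\omega^\beta=\sum_{n<\omega}\omega^{\beta_n}$ with $\beta_0\le\beta_1\le\dots<\beta$, and attach trees for the summands to a new root. This works because every infinite subsum is again $\omega^\beta$.

Using the Cantor normal form, divide $\gamma$ into finitely many intervals whose order types are powers of $\omega$. For each infinite interval, take a tree as above and give each leaf $i$ an independent block contained in $V_i$. Such a block exists by the theorem $\omg\to(\omg,\omega)^2$ of Dushnik and Miller \cite{DM}. For an interval consisting of one point $i$, split an independent block in $V_i$ into infinitely many blocks, and place these on the leaves of a tree of height one. We obtain a system on a forest.

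The conclusion of Lemma \ref{onevertex} is inherited by refinements, so we can apply Lemma \ref{fusion} to it. The digraph of the resulting system $\langle B_j\rangle$ has no transitive triangle. Indeed, if $i$ were the first listed vertex of one, the other two would be leaves of the remainder after $i$.

For each one-point interval $\{i\}$, keep just one surviving leaf of its tree and rename it $i$. The leaves now form a set $I\subseteq\gamma$ of order type $\gamma$, and $B_i\subseteq V_i$ for $i\in I$. Let $D$ be the digraph induced on $I$.

Finally, let $J\subseteq I$ be nonempty and independent in $D$. For distinct $i,j\in J$, every vertex of $B_i$ has only countably many neighbours in $B_j$. Moreover, each $B_j$ is independent. Fix $g:\omg\to J$ with all fibres uncountable. Recursively choose $v_\nu\in B_{g(\nu)}$ distinct from, and not adjacent to, the countably many vertices chosen before. Then $\{v_\nu:\nu<\omg\}$ is independent and has uncountable intersection with $V_j$ for each $j\in J$.
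\end{proof}

\section{Partition ordinals below $\omg^2$}\label{ordinalsec}

From now on, all set-theoretic assumptions are stated explicitly. We identify $\omg\gamma$ with $\gamma\times\omg$ in the lexicographic order, and call the sets $V_i=\{i\}\times\omg$ its \emph{classes}.

\begin{obs}\label{types}
Let $\gamma$ and $\delta$ be countable. A set $A\subseteq\omg\gamma$ has order type at least $\omg\delta$ if and only if $\{i<\gamma:A\cap V_i\text{ is uncountable}\}$ has order type at least $\delta$.
\end{obs}

\begin{proof}
The `if' part is clear. For the converse, consider $\delta$ consecutive subsets of $A$ of order type $\omg$. Since $\gamma$ is countable, each of them has a final segment inside one class. This segment is cofinal in the class, so the later subsets lie in later classes.
\end{proof}

The construction showing that Theorem \ref{structure} is tight is the one used for finitely many classes in \cite{LASW}. It needs no extra axiom.

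\begin{prop}\label{blowup}
Let $\gamma$ and $\delta$ be nonzero countable ordinals. If $\omg\gamma\to(\omg\delta,3)^2$, then $\gamma\to(\delta,L_3)^2$.
\end{prop}

\begin{proof}
Let $D$ be a digraph on $\gamma$ without transitive triangles. Join $(i,\xi)$ and $(j,\eta)$ whenever $ij$ is an arc and $\xi<\eta$. The vertices of a triangle, ordered by their second coordinates, would project to a transitive triangle of $D$. So the graph is triangle-free, and it has an independent set $A$ of order type $\omg\delta$.

If $ij$ is an arc, then there is an edge between any uncountable subset of $V_i$ and any uncountable subset of $V_j$. Hence the indices of the classes in which $A$ is uncountable form an independent set of $D$. By Observation \ref{types}, this set has order type at least $\delta$.
\end{proof}

\begin{theorem}\label{transfer}
Assume $\mf p>\aleph_1$. For all nonzero countable ordinals $\gamma$ and $\delta$,
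$$\omg\gamma\to(\omg\delta,3)^2\quad\text{if and only if}\quad\gamma\to(\delta,L_3)^2.$$
\end{theorem}

\begin{proof}
One direction is Proposition \ref{blowup}. For the other, let $G$ be a triangle-free graph on $\omg\gamma$, and take $I$ and $D$ from Theorem \ref{structure}. As $I$ has order type $\gamma$, there is a set $J\subseteq I$ of order type $\delta$ which is independent in $D$. The corresponding independent set of $G$ has order type at least $\omg\delta$.
\end{proof}

When the two ordinals are equal, the digraphs can be eliminated from the statement.

\begin{theorem}\label{classification}
Assume $\mf p>\aleph_1$. An ordinal $\alpha$ with $\omg\le\alpha<\omg^2$ is a partition ordinal if and only if $\alpha=\omg\gamma$ for a countable partition ordinal $\gamma$.
\end{theorem}

\begin{proof}
Write $\alpha=\omg\gamma+\varepsilon$ with $0<\gamma<\omg$ and $\varepsilon<\omg$. If $\varepsilon>0$, the complete bipartite graph between the two summands shows that $\alpha$ is not a partition ordinal. So by Theorem \ref{transfer}, it is enough to check that $\gamma\to(\gamma,L_3)^2$ is equivalent to $\gamma\to(\gamma,3)^2$.

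The first relation implies the second, because we can direct the edges of a graph upwards. Conversely, suppose that $\gamma\to(\gamma,3)^2$ and that $D$ is a digraph on $\gamma$ without transitive triangles. The upward arcs of $D$ form a triangle-free graph, so some set of order type $\gamma$ spans no upward arc. The downward arcs within this set also form a triangle-free graph. A second application gives a subset of order type $\gamma$ which spans no arc at all.
\end{proof}

We can now lift the theorems of Chang \cite{Ch} and Schipperus \cite{Sch} quoted in the Introduction.

\begin{cor}
Assume $\mf p>\aleph_1$. Then $\omg\omega^\omega\to(\omg\omega^\omega,3)^2$. More generally, $\omg\omega^{\omega^\beta}$ is a partition ordinal whenever $\beta<\omg$ is the sum of one or two indecomposable ordinals. In particular, the partition ordinals below $\omg^2$ are cofinal in $\omg^2$.
\end{cor}

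Theorem \ref{transfer} also expresses a family of uncountable Ramsey numbers in terms of countable ones. Let $r(\alpha,3)$ be the least $\beta$ with $\beta\to(\alpha,3)^2$. Extending the notation of \cite{LASW}, let $\dr(3,\delta)$ be the least $\gamma$ with $\gamma\to(\delta,L_3)^2$.

Erd\H os and E.~Milner \cite{EM} proved that $\omega^{1+\nu h}\to(\omega^{1+\nu},2^h)^2$ for all $\nu<\omg$ and $h<\omega$. Every tournament on four vertices contains a transitive triangle, so the case $h=2$ gives
$$\dr(3,\omega^{1+\nu})\le\omega^{1+\nu\cdot2}.$$
Thus $\dr(3,\delta)$ is countable for every countable $\delta$.

\begin{cor}\label{numbers}
If $\mf p>\aleph_1$ and $0<\delta<\omg$, then $r(\omg\delta,3)=\omg\cdot\dr(3,\delta)<\omg^2$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{transfer}. A smaller ordinal has the form $\omg\gamma+\varepsilon$ with $\gamma<\dr(3,\delta)$ and $\varepsilon<\omg$. By Proposition \ref{blowup} (or trivially, if $\gamma=0$), there is a triangle-free graph on $\omg\gamma$ with no independent set of order type $\omg\delta$. Adding $\varepsilon$ isolated vertices at the end creates no such set, since every nonempty final segment of $\omg\delta$ is uncountable.
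\end{proof}

Some assumption is needed in these results. If $\mf d=\aleph_1$, then there is a triangle-free graph on $\omg\omega$ with no independent set of order type $\omg\omega$ \cite{L}. Transport it along a bijection between the classes of $\omg\omega$ and those of $\omg\gamma$, where $\omega\le\gamma<\omg$. By Observation \ref{types}, we get $\omg\gamma\not\to(\omg\omega,3)^2$. So in that case no ordinal strictly between $\omg$ and $\omg^2$ is a partition ordinal, and we obtain the following.

\begin{cor}
If ZFC is consistent, then it neither proves nor refutes
$$\omg\omega^\omega\to(\omg\omega^\omega,3)^2.$$
\end{cor}

\section{Open problems}\label{probsec}

Our arguments suggest three directions for further work.

\subsection{Larger cliques}
With finitely many classes, the reduction of \cite{LASW} works for $K_n$-free graphs for every $n$. We used triangle-freeness in Claim \ref{linkcovered} and in Lemma \ref{onevertex}, and we have not been able to extend Proposition \ref{key} to larger cliques. Let $L_n$ denote the transitive tournament on $n$ vertices.

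\begin{prob}
Assume $\mathrm{MA}_{\aleph_1}$, and let $\gamma$ and $\delta$ be countable. Does $\gamma\to(\delta,L_n)^2$ imply $\omg\gamma\to(\omg\delta,n)^2$ for $4\le n<\omega$? In particular, does $\omg\omega^\omega\to(\omg\omega^\omega,4)^2$ hold?
\end{prob}

\subsection{The set-theoretic assumption}
In the models considered above, the ordinals $\omg\gamma$, for infinite countable partition ordinals $\gamma$, are either all partition ordinals or none of them is.

\begin{prob}
Is it consistent that $\omg\omega$ is a partition ordinal while $\omg\omega^\omega$ is not?
\end{prob}

\subsection{Other index sets}
The inductions in Section \ref{treesec} depend on the trees being well-founded, so they do not apply to a densely ordered row of classes.

\begin{prob}
Assume $\mathrm{MA}_{\aleph_1}$, and let the vertices of a triangle-free graph be divided into classes $V_q$ of size $\aleph_1$, for $q\in\mathbb Q$. Is there an independent set $A$ such that $\{q:A\cap V_q\text{ is uncountable}\}$ contains an order-isomorphic copy of $\mathbb Q$?
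\end{prob}

\begin{thebibliography}{99}

\bibitem{B74} J. E. Baumgartner, \emph{Improvement of a partition theorem of Erd\H os and Rado}, J. Combin. Theory Ser. A 17 (1974), 134--137.

\bibitem{B89} J. E. Baumgartner, \emph{Remarks on partition ordinals}, in: Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 5--17.

\bibitem{BH} J. E. Baumgartner and A. Hajnal, \emph{A proof (involving Martin's axiom) of a partition relation}, Fund. Math. 78 (1973), 193--203.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Ch} C. C. Chang, \emph{A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A 12 (1972), 396--452.

\bibitem{CGW} W. Chen, S. Garti and T. Weinert, \emph{Cardinal characteristics of the continuum and partitions}, arXiv:1801.00238.

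\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{Ordinary partition relations for ordinal numbers}, Period. Math. Hungar. 1 (1971), 171--185.

\bibitem{EM} P. Erd\H os and E. C. Milner, \emph{A theorem in the partition calculus}, Canad. Math. Bull. 15 (1972), 501--505.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Partition relations and transitivity domains of binary relations}, J. London Math. Soc. 42 (1967), 624--633.

\bibitem{G} M. Golshani, \emph{Martin's axiom and $\omega_1^2\to(\omega_1^2,3)^2$}, arXiv:2608.13213.

\bibitem{LASW} C. Laflamme, A. Aranda Lopez, D. T. Soukup and R. Woodrow, \emph{Balanced independent sets in graphs omitting large cliques}, arXiv:1611.06142.

\bibitem{L} J. A. Larson, \emph{An ordinal partition from a scale}, in: Set Theory (C. A. Di Prisco et al., eds.), Kluwer, 1998, 109--125.

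\bibitem{Sch} R. Schipperus, \emph{Countable partition ordinals}, Ann. Pure Appl. Logic 161 (2010), 1195--1215.

\bibitem{Sp} E. Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. 31 (1957), 302--314.

\end{thebibliography}

\end{document}
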